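\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}
\title{The Movable Cone of $C_{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $C$ be a very general curve of large genus $g$. For every $d\geq 3$ we compute the boundary ray of the movable cone of the symmetric power $C_d$ which faces the diagonal, and find that it is irrational. This determines the movable cone of $C_d$ for all $d\geq g-1$. We also compute asymptotic multiplicities along the diagonals, together with base loci and volumes in explicit ranges.

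For every $d\geq 4$ we obtain an open cone of big classes on $C_d$ which have no Zariski decomposition on any birational model.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a very general complex curve of genus $g$, and let $\pi:C^d\to C_d$ be the quotient map onto its $d$-th symmetric power. The space $N^1_{\mathbb R}(C_d)$ is a plane. It is spanned by the class $x$ of $p+C_{d-1}$ and the pullback $\theta$ of the theta class. The diagonal $\Delta$ has class $2(-\theta+(g+d-1)x)$, and we parametrize the rays between $\Delta$ and $x$ by
$$D_\nu=\tfrac12\Delta+(2g-2)\nu x,\qquad \nu\geq 0.$$
Kouvidakis \cite{Kou} showed that $D_0$ bounds the effective cone, and Pacienza \cite{Pac} showed that $D_{(d-1)/2}=-\theta+dgx$ bounds the nef cone.

Between these two cones lies the \textit{movable cone}, the closed cone generated by divisors without fixed components. Mustopa \cite{Mus} used residuation to find the effective cone of $C_{g-1}$, to bound its movable cone, and to compute its volume function on the residual image of the nef cone. Here we find the boundary of the movable cone on the side of the diagonal, for all $d$. The answer involves the quadratic unit
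$$\lambda=\bigl(\sqrt g+\sqrt{g-1}\bigr)^2=2g-1+2\sqrt{g(g-1)}.$$

\textit{In all the results below, $C$ is very general and $g\geq g_0$, where $g_0$ is an absolute constant. In particular, $g_0$ does not depend on $d$.}

\begin{thma}
Let $d\geq 3$. The class $D_\nu$ is movable if and only if $\nu\geq\frac{\lambda}{2\lambda+d-2}$. Thus the movable cone of $C_d$ has an irrational boundary ray, spanned by $-\theta+m_{g,d}\,x$ with
$$m_{g,d}=g+d-1+\frac{(2g-2)\lambda}{2\lambda+d-2}.$$
\end{thma}

For $d\geq g-1$ the second boundary ray comes from the Abel map or from residuation.

\begin{corb}
\textnormal{(i)} For $d\geq g$, the movable cone of $C_d$ is spanned by $\theta$ and $-\theta+m_{g,d}\,x$.

\textnormal{(ii)} The movable cone of $C_{g-1}$ is spanned by $-\theta+mx$ and $(m-1)\theta-mx$, where $m=m_{g,g-1}$.
\end{corb}

So the nef and effective cones of $C_{g-1}$ are rational, while both boundary rays of its movable cone are irrational.

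Theorem A is the case $k=2$ of a statement about all the diagonals. Write $\Delta_{k_1,\dots,k_r}\subseteq C_d$ for the locus of divisors $\sum k_ap_a$, and $\mathbf B_-$ for the restricted base locus. Put
$$\varepsilon(k)=\binom k2-\nu k,\qquad \nu_k=\frac{\binom k2}{k+(d-k)/\lambda}.$$
Then $\nu_2$ is the threshold in Theorem A, and $\nu_d$ is the nef threshold.

\begin{thmc}
Let $d\geq 3$ and $\nu>0$.

\textnormal{(i)} For $2\leq k\leq d$, the asymptotic multiplicity of $\pi^*D_\nu$ along $\{z_1=\dots=z_k\}$ is $\binom k2\max\{0,1-\nu/\nu_k\}$.

\textnormal{(ii)} $\mathbf B_-(D_\nu)$ is contained in the union of those $\Delta_{k_1,\dots,k_r}$ for which
\begin{equation}\label{crit}
\lambda\sum_{\varepsilon(k_a)>0}\varepsilon(k_a)+\sum_{\varepsilon(k_a)\leq 0}\varepsilon(k_a)>0.
\end{equation}
It is equal to this union if $d\leq 5$ or if $\nu\geq\frac{d-4}{4}$.
\end{thmc}

Where two diagonals cross, the irrationality of $\lambda$ prevents any resolution of the base locus.

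\begin{thmd}
Let $d\geq 4$ and $0<\nu\leq\nu_{d-2}$. Then the big class $D_\nu$ has no Zariski decomposition on any birational model of $C_d$, even with real coefficients.
\end{thmd}

The first big divisor with this property was constructed by Nakayama \cite{Nak} on a $\mathbb P^2$-bundle over an abelian surface; see also \cite{Les}. Theorem D finds the phenomenon on classical varieties of Picard number two.

Our last result extends the range in which the volume is known. By residuation, its case $d=g-1$ carries Theorem E of \cite{Mus} across the first wall.

\begin{thme}
Let $d\geq 3$.

\textnormal{(i)} For $\nu_{d-1}\leq\nu\leq\nu_d$ we have $\vol(D_\nu)=D_\nu^d+\frac{2g-2}{d!}\,\varepsilon(d)^d$.

\textnormal{(ii)} For $0\leq\nu\leq\nu_2$ we have $\vol(D_\nu)=(\nu/\nu_2)^d\vol(D_{\nu_2})$. When $d=3$ this equals
$$(g-1)\Bigl(8g^2+8g+1+\frac{3}{2\lambda}-\frac{1}{2\lambda^3}\Bigr)\nu^3.$$
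In particular, the integral class $-\theta+(g+3)x$ on $C_3$ has irrational volume.
\end{thme}

The proofs are built on the class
$$\Gamma=\lambda K_1-K_2+(\lambda-1)\Delta_{12}$$
on $C\times C$, where $K_i$ is the canonical class of the $i$-th factor. It satisfies $\Gamma^2=\Gamma\cdot\Delta_{12}=0$. Once $\Gamma$ is known to be nef, sums of its pullbacks to $C^d$ bound multiplicities from above. Products of its pullbacks along a star are curve classes orthogonal to every diagonal, and these bound multiplicities from below. The two bounds agree.

Vojta's nef classes \cite{Voj} do not reach $\Gamma$, which lies in a region left open by Fulger and Murayama \cite[\S3.1]{FM}. We prove its nefness in Section \ref{nef}. There $C$ degenerates to a Mumford curve whose edge lengths are chosen to produce prescribed electrical currents, and the question becomes an interpolation problem in the plane. The last step in solving that problem, Lemma \ref{triangle}, adapts the nodal cubic argument from OpenAI's work on Nagata-type problems \cite{OAI}. See Ito \cite{Ito} for an exposition, and \cite{CFK} for the origin of the valuations used.

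We do not determine the nef or effective cone on the side of $\theta$ in any new case. Nor do we decide whether equality always holds in Theorem C(ii), or what happens in small genus.

\bigskip

\textbf{Notation and Conventions:} Varieties are complex, except in Section \ref{degen}. \textit{Very general} means outside a countable union of proper subvarieties. Divisor classes are numerical and have real coefficients.

\section{Preliminaries on $C^d$}

Let $\Delta_{ij}\subset C^d$ be the divisor $\{z_i=z_j\}$. Then
$$\pi^*D_\nu=\sum_{i<j}\Delta_{ij}+\nu\sum_iK_i.$$
The classes
$$N_{ij}(s,s')=sK_i+s'K_j+(s+s')\Delta_{ij}$$
are trivial on $\Delta_{ij}$ by adjunction, and $\Gamma=N_{12}(\lambda,-1)$. Let $f_1,f_2$ be the fibre classes of the two projections of $C\times C$. From $\lambda+\lambda^{-1}=4g-2$ we get
\begin{equation}\label{numbers}
\Gamma\cdot f_1=2\sqrt{g(g-1)},\qquad \Gamma\cdot f_2=\lambda\,\Gamma\cdot f_1,\qquad \Gamma^2=\Gamma\cdot\Delta_{12}=0.
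\end{equation}

A partition of $\{1,\dots,d\}$ into blocks $I_1,\dots,I_r$ of sizes $k_1,\dots,k_r$ defines a stratum $\Sigma\simeq C^r$. It is the transverse intersection of the diagonals of the blocks. The conormal bundle of the $a$-th of these restricts to $K_a^{\oplus(k_a-1)}$ on $\Sigma$, and
\begin{equation}\label{restrict}
\pi^*D_\nu|_\Sigma=\sum_{a<b}k_ak_b\Delta_{ab}-\sum_a\varepsilon(k_a)K_a.
\end{equation}

\medskip

\textbf{Definition:} For $h=(h_1,\dots,h_r)\in\mathbb R_{\geq0}^r$, let $v_h$ be the monomial valuation along $\Sigma$ which gives weight $h_a$ to the equations of the diagonal of $I_a$.

\medskip

For an effective divisor $Z$, the number $v_h(Z)$ is a concave function of $h$.

\section{Results on asymptotic multiplicities}\label{asymp}

Let $D$ be a big class on a smooth projective variety $X$, and let $v$ be a divisorial valuation. Put $v(\|D\|)=\inf v(Z)$, the infimum being over effective $\mathbb R$-divisors $Z\equiv D$. The \textit{negative part} of $D$ is $\sum_E\ord_E(\|D\|)E$, summed over prime divisors. We use the following facts from \cite[Chapters III and V]{Nak} and \cite{ELMNP}.
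\begin{itemize}
\item $v(\|D\|)$ is continuous in $D$. It is positive exactly when the centre of $v$ lies in $\mathbf B_-(D)$.
\item If $Z$ is effective and $D-Z$ is nef, then $v(\|D\|)\leq v(Z)$.
\item $D$ is movable exactly when its negative part vanishes. Subtracting the negative part does not change the volume.
\end{itemize}

We say that $D$ has a \textit{Zariski decomposition} on a smooth model $f:Y\to X$ if $f^*D-N$ is nef, where $N$ is the negative part of $f^*D$. In that case $v(\|D\|)=v(N)$ for all $v$.

\begin{lem}\label{pull}
Let $D$ be a big class on $C_d$, let $v$ be a divisorial valuation on $C^d$, and let $v'$ be its restriction to $C_d$. Then $v(\|\pi^*D\|)=v'(\|D\|)$. Hence $\mathbf B_-(\pi^*D)=\pi^{-1}\mathbf B_-(D)$.
\end{lem}
\begin{proof}
The inequality $\leq$ is clear. For the converse we may assume that $D$ is rational. If $s$ is a section of $\pi^*L$, the elementary symmetric functions $a_i$ of its translates are sections of $L^{\otimes i}$. The monic equation satisfied by $s$ gives $v(s)\geq\min_iv'(a_i)/i$.
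\end{proof}

\section{A Nef Class on $C\times C$}\label{nef}

\begin{prop}\label{gamma}
If $C$ is very general of sufficiently large genus, then $\Gamma$ is nef. Consequently $N_{ij}(s,s')$ is nef whenever $\lambda s+s'\geq0$ and $s+\lambda s'\geq0$.
\end{prop}

The second statement follows from the first by symmetry and convexity. Throughout this section we put $\beta=\sqrt{g/(g-1)}$, so that $1<\beta<\frac32$.

\subsection{Full polygons}

Fix $0<\ell\leq1$ and $m>0$. Given a pointed smooth curve germ $\gamma$, choose coordinates $X,Y$ at its base point with $\gamma=\{Y=0\}$, and put
$$v_{\gamma,\ell}\Bigl(\sum a_{ij}X^iY^j\Bigr)=\min\{i+j/\ell: a_{ij}\neq0\}.$$
This does not depend on the coordinates. It depends only on $\gamma$ modulo terms of order $\lceil1/\ell\rceil$.

\medskip

\textbf{Definition:} A finite-dimensional space $U$ of holomorphic functions on a domain in $\mathbb C^2$ is \textbf{full} if for every germ $\gamma$ there is a nonzero $f\in U$ with $v_{\gamma,\ell}(f)\geq m$. A polygon is \textbf{full} if the span of the Laurent monomials with exponents in it is full.

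\medskip

The existence of such an $f$ is a rank condition, so it is closed in $(U,\gamma)$. Fullness therefore survives changes of coordinates, passage to larger spaces, and limits. Rescaling the coordinates shows that the leading monomials of a full space, for positive weights with ties broken lexicographically, span a full space.

Suppose that a full polygon has a slice of length $d(j)$ at height $j$. Substituting $1+\epsilon X$ for $X$ and letting $\epsilon\to0$ shows that its \textit{compression} $\{0\leq i\leq d(j)\}$ is full. We can compress along any lattice direction. Let $T(A,B)$ be the triangle with vertices $(0,0),(A,0),(0,B)$. Two compressions give the following rule.

\begin{itemize}
\item[$(*)$] Slice a full polygon by the level sets of a primitive integral linear form. If the graph of the lattice length of the slices bounds a triangle of base $A$ and height $B$, then $T(A,B)$ is full.
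\end{itemize}

\begin{lem}\label{triangle}
If $0<\xi\leq\frac13$, $\ell=\xi^2\beta$ and $0<m'<m$, then $m'T(\xi\beta,\xi)$ is not full.
\end{lem}
\begin{proof}
Suppose that it is. We measure degrees, orders and exponents in units of $m'$. Put $A=\xi\beta$ and $B=\xi$. Choose an integer $N$ and a real $\tau$ with
$$1=NA/3+3B\tau,\qquad 0<3B\tau\leq A/3.$$
Give $X,Y$ the degrees $1/A,1/B$. The nodal cubic $Z=XY-X^3-Y^2$ has degree $3/A$ and is parametrized by $(t-t^2,t^2-t^3)$. Write a polynomial of degree at most $1$ as $Z^rh$ with $Z\nmid h$. Since $3B\geq2A$, the orders $o_1,o_2$ of $h$ on the two branches of the node satisfy $o_1+o_2\leq3B(1-3r/A)$.

Choose analytic coordinates with $Z=X'Y'$, and give them the weights $1/\tau$ and $1/(1-\tau)$. The leading monomial of $h$ has weight at most $\min\{o_1/\tau,o_2/(1-\tau)\}\leq o_1+o_2$. So the leading exponent of $Z^rh$ lies in the convex quadrilateral with vertices
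$$(0,0),\quad(3B\tau,0),\quad(A/3,A/3),\quad(0,3B(1-\tau)),$$
which is therefore full. Compressing along $(1,1)$ gives the full triangle with vertices $(-3B(1-\tau),0)$, $(3B\tau,0)$, $(0,A/3)$. Its area is $\ell/2$. Because $3B\leq1$, the form $i-Nj$ maps it onto $[-NA/3,3B\tau]$, an interval of length $1$. By $(*)$, the triangle $m'T(1,\ell)$ is full. The germ $Y=0$ at the origin shows that it is not.
\end{proof}

\subsection{An interpolation problem}

Let $n\geq1$ and $\xi=\sqrt{n(\beta-1)}$. Consider a set $\{0\}\sqcup I\sqcup J\sqcup H$ of $n+2$ indices, with weights $\ell_e\in(0,1]$. We assume that
\begin{equation}\label{weights}
\begin{gathered}
\ell_0=\xi^2\beta,\qquad\sum_{e\in I}(1-\ell_e)=\xi-\xi^2,\qquad\sum_{e\in J}(1-\ell_e)=1-\xi,\qquad\ell_e=1\ \ (e\in H),\\
\xi\leq\tfrac13,\qquad|I|=|J|=\mu\geq2,\qquad|H|>k:=\lceil1/\ell_0\rceil.
\end{gathered}
\end{equation}
Grade $\mathbb C[z,W]$ by $\deg z=1$ and $\deg W=n$. Given distinct numbers $c_e$, put $\Pi=\prod_e(z-c_e)$. Let $\gamma_e$ be the germ at $z=c_e$ of the curve
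$$W=\frac{\Pi}{z-c_e}-z^{n+1},$$
and let $v_e=v_{\gamma_e,\ell_e}$.

\begin{prop}\label{cell}
For very general $c_e$, every nonzero $P\in\mathbb C[z,W]$ satisfies
$$\deg P\geq n\beta\min_ev_e(P).$$
\end{prop}
\begin{proof}
Suppose not. By closedness and countability there are $0<m'<m$ such that, for \textit{every} choice of distinct $c_e$, some $P\neq0$ has $\deg P\leq n\beta m'$ and $v_e(P)\geq m$ for all $e$. We will contradict Lemma \ref{triangle}.

Take $c_0=0$ and write $\Pi=zF$. The coordinate
$$w=W+z^{n+1}-\Pi'+(n+1)F$$
differs from $W$ by a polynomial in $z$ of degree at most $n$, so it defines the same degree. For $e\neq0$ the germ $\gamma_e$ is based at $(z,w)=(c_e,0)$. The germ $\gamma_0$ is the graph of
$$\phi=(n+1)F-zF'.$$

\textit{Step 1: two collisions.} Fix distinct nonzero numbers $a,b$. Let $G$ be any monic polynomial of degree $|H|$ with simple roots different from $0,a,b$. We use these roots as the $c_e$ for $e\in H$. Put $c_e=a+\epsilon\zeta_e$ for $e\in I$ and $c_e=b+\epsilon\zeta_e$ for $e\in J$, with general $\zeta_e$. Solving the linear conditions over $\mathbb C[\epsilon]$ gives solutions $P_\epsilon$ with $P_0\neq0$.

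Put $\alpha_a=\sum_I\ell_e$ and $\alpha_b=\sum_J\ell_e$, and put $\alpha_c=1$ for each root $c$ of $G$. The sum of all these numbers is $n+\xi^2=n\beta$. For each of these points $c$, let $u_c$ be the monomial valuation with $u_c(z-c)=1$ and $u_c(w)=\alpha_c$. We claim that $u_c(P_0)\geq\alpha_cm$. This is clear at the roots of $G$, and the cases of $a$ and $b$ are alike.

Substitute $z=a+\epsilon\zeta$ and $w=\epsilon^{\alpha_a}\omega$, with $\epsilon>0$, and let $\epsilon^\rho P^*(\zeta,\omega)$ be the leading term of $P_\epsilon$. Every monomial $\zeta^i\omega^j$ of $P^*$ has $i+\alpha_aj\leq\rho\leq u_a(P_0)$. Let $\Pi_I=\prod_I(\zeta-\zeta_e)$. For $e\in I$, the germ $\gamma_e$ has the form
$$w=\epsilon^{\mu-1}\Bigl(\mathrm{const}\cdot\Bigl(\frac{\Pi_I}{\zeta-\zeta_e}-\Pi_I'\Bigr)+O(\epsilon)\Bigr)$$
with a nonzero constant. The inner expression has derivative $-\frac12\Pi_I''(\zeta_e)\neq0$ at $\zeta_e$. Since $\alpha_a>\mu-1$, the germ tends to the vertical line through $(\zeta_e,0)$ in the $(\zeta,\omega)$-plane. Hence the coefficient of $\omega^j$ in $P^*$ vanishes to order at least $\ell_e(m-j)$ at each $\zeta_e$. Some monomial of $P^*$ therefore has $i\geq\alpha_a(m-j)$, which proves the claim.

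From now on $F=(z-a)^\mu(z-b)^\mu G$. We have shown that the space
$$U_G=\{P:\ \deg P\leq n\beta m',\ \ u_c(P)\geq\alpha_cm'\text{ for all }c\}$$
contains a nonzero element with $v_0\geq m$, for every $G$ as above.

\smallskip

\textit{Step 2: leading exponents.} Let $S=(n+1)bF/(b-z)$, a polynomial of degree $n$ with $S(0)=\phi(0)\neq0$. Write a nonzero $P\in U_G$ as $(w-S)^tw^rQ$, where neither $w-S$ nor $w$ divides $Q$. Let $i=\ord_0Q(z,S)$. We bound $(i,t)$, again in units of $m'$.

Put $\alpha=\alpha_b=\mu-1+\xi<n$, $\tau=t+r$ and $u=t/\xi$. We have $u_c(w-S)=\alpha_c$ for $c\neq b$, and $u_b(w-S)=\alpha-\xi$. Thus
$$\deg Q\leq n(\beta-\tau),\qquad u_c(Q)\geq\alpha_c(1-\tau)\ \ (c\neq b),\qquad u_b(Q)\geq\alpha(1-\tau)+\xi^2u.$$
Counting the zeros of $Q(z,0)$ gives $n\beta(1-\tau)+\xi^2u\leq n(\beta-\tau)$, that is, $u\leq\tau$.

Let $Q_j(z)w^j$ be a nonzero term of $Q$, and write $j=1-\tau+\delta$. Then
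$$\max\{0,\xi^2u-\alpha\delta\}\leq\ord_bQ_j\leq\deg Q_j\leq\xi^2-n\delta,$$
so $\delta\leq\xi^2(1-u)/(n-\alpha)$. The function $\max\{0,\xi^2u-\alpha\delta\}+(\alpha-\xi)\delta$ decreases up to $\delta=\xi^2u/\alpha$ and increases afterwards. Since $\ord_bS=\alpha-\xi$, it follows that
$$\ord_bQ(z,S)\geq(\alpha-\xi)(1-\tau)+\xi^2u-\xi\delta_*,\qquad\delta_*=\xi^2\min\Bigl\{\frac u\alpha,\frac{1-u}{n-\alpha}\Bigr\}.$$
At every other $c$ we have $\ord_cQ(z,S)\geq\alpha_c(1-\tau)$. Counting the zeros of $Q(z,S)$ gives
$$i\leq\xi^2\tau+\xi(1-\tau)-\xi^2u+\xi\delta_*\leq\xi(1-u+\delta_*).$$
So $(i,t)$ lies in the quadrilateral $\Omega$ with vertices
$$(0,0),\quad(\xi,0),\quad\xi(\beta-\alpha/n,\ \alpha/n),\quad(0,\xi).$$
As $\xi^2\leq\alpha$, the region $\Omega$ is closed under decreasing either coordinate within the positive quadrant.

\smallskip

\textit{Step 3: $m'\Omega$ is full for $\ell=\ell_0$.} The difference
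$$\phi-S=-z(z-b)^{n+1}\Bigl(\frac{F}{(z-b)^{n+1}}\Bigr)'$$
is linear in $G$. Since $|H|>k$, there is a $G_0$ as in Step 1 with
$$G_0\equiv(z-b)^{n+1-\mu}(z-a)^{-\mu}\pmod{z^k}.$$
For this choice $\phi\equiv S\pmod{z^k}$. Given any $\psi\in z\mathbb C[z]$, we can find $G_1$ of degree less than $k$ such that $G_\epsilon=G_0+\epsilon G_1$ gives $\phi_\epsilon-S_\epsilon\equiv\epsilon\psi\pmod{z^k}$. In the coordinate $y=(w-S_\epsilon)/\epsilon$, the valuation $v_0$ is then that of the fixed germ $y=\psi(z)$.

The condition $(w-S)^tR\in U_G$ prescribes a degree bound and orders of vanishing for each coefficient of $R$ as a polynomial in $w$, and nothing else. These subspaces of $U_G$ therefore have constant dimension and vary continuously with $G$. Choose a basis of $U_{G_\epsilon}$ which is adapted to them and continuous in $\epsilon$. For a basis element $(w-S_\epsilon)^tR_\epsilon$ we have
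$$\epsilon^{-t}(w-S_\epsilon)^tR_\epsilon\longrightarrow y^tR_0(z,S_0),$$
and these limits are linearly independent. So $U_{G_\epsilon}$ tends to the associated graded space of $U_{G_0}$, which does not depend on $\psi$.

For every germ of a graph through the origin, this graded space thus contains a nonzero element of value at least $m$. Rescaling $z$ transfers this property to the span of its leading monomials, whose exponents lie in $m'\Omega$ by Step 2. The span of the monomials in $m'\Omega$ is invariant under translations, so $m'\Omega$ is full.

Now apply $(*)$ to the form $i+t$. It shows that $m'T(\xi\beta,\xi)$ is full, contrary to Lemma \ref{triangle}.
\end{proof}

\subsection{A metric graph}

Regard a graph with edge lengths $L_e$ as an electrical network with resistances $L_e$. Let $R_e$ be the current through $e$ when a unit current flows between its ends, with $R_e=0$ for a loop. Put $\ell_e=1-R_e$. If $\ell_e>0$ and $r_e$ is the resistance between the ends of $e$ in its complement, then
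\begin{equation}\label{ohm}
L_e+r_e=L_e/\ell_e.
\end{equation}

\begin{lem}\label{graph}
For all large $g$ there is a connected metric graph $\mathcal G$ of genus $g$ such that, at each vertex $v$, of valence $n_v+2$ say, the numbers $\ell_e$ of the half-edges satisfy \eqref{weights} with $n=n_v$.
\end{lem}
\begin{proof}
Choose $h\in\{5,6\}$ of the same parity as $g-1$. Write $g-1=n_1+\dots+n_h$ with odd $n_i$ differing by at most $2$, and put $V=2h$. Then $\xi_i^2=n_i(\beta-1)$ is $1/V+o(1)$ as $g\to\infty$.

Take two vertices of each type $i$, and join them by an edge to which we assign $R=1-\xi_i^2\beta$. Join any two vertices of types $i\neq j$ by two edges, to which we assign
$$R=\frac1{2(h-2)}\Bigl(y_i+y_j-\frac{y_1+\dots+y_h}{h-1}\Bigr),$$
with $y_i=\xi_i-\xi_i^2$ for the first edge and $y_i=1-\xi_i$ for the second. At a vertex of type $i$, the values in each of these two families add up to $y_i$. Add loops until that vertex has valence $n_i+2$. The graph has genus $g$, and \eqref{weights} holds for large $g$.

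It remains to realize the assigned values by lengths. Their sum at $v$ is $2-n_v/(g-1)$, so their total is $V-1$. As $g\to\infty$ they have positive limits. The total limiting weight between two vertices is $1-1/V$ for equal types, and $\frac{V-1}{V(V-2)}\in(1/V,1)$ otherwise.

We check that a set of $s$ vertices, $2\leq s<V$, spans limiting weight less than $s-1$. This is clear for $s=2$. For $s\geq3$, each vertex outside the set sends weight more than $2/V$ into it. Twice the weight inside is then less than $s(2-2/V)-2(V-s)/V=2s-2$.

By Edmonds' inequalities \cite{Edm}, for large $g$ the vector $(R_e)$ lies in the relative interior of the convex hull of the spanning trees $T$. The gradient of $\log\sum_T\exp(\sum_{e\in T}t_e)$ maps onto this relative interior \cite[\S4.2]{Ful}. By Kirchhoff's theorem \cite[Chapter 4]{LP}, its components are the currents $R_e$ for the lengths $L_e=\exp(-t_e)$. The loops may have any lengths.
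\end{proof}

\subsection{The degeneration}\label{degen}

\begin{proof}[Proof of Proposition \ref{gamma}]
Form a stable curve with dual graph $\mathcal G$. Its components $C_v$ are projective lines, with nodes at points $c_e\in\mathbb C$ for which Proposition \ref{cell} holds. Let $K\supset\mathbb C$ be a complete algebraically closed valued field with residue field $\mathbb C$ and value group $\mathbb R$. Smooth the stable curve to a curve $C$ over $K$, with parameter of absolute value $\exp(-L_e)$ at the node $e$. Then $\mathcal G$ is the skeleton of $C$; we refer to \cite{BPR} for skeleta and the slope formula. Since ampleness is open in families, it suffices to prove that $\Gamma$ is nef for this curve.

By \eqref{numbers}, $\Gamma$ is pseudoeffective of square zero. If it is not nef, then its positive part has positive square, so $\Gamma$ is big. Fix $o\in C(K)$ reducing to a smooth point $c_o\in\mathbb C$ of a component $C_{v_0}$. Bigness provides positive integers $m,p,q$ with $p<\lambda q$, and a nonzero rational function $s$ on $C\times C$ with
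$$\operatorname{div}(s)\geq-m\Delta_{12}-p\,(o\times C)+q\,(C\times o).$$
We will show that $p\geq\lambda q$.

The function $\log|s|$ is continuous on $\mathcal G\times\mathcal G$. Let $M_v$ be its value at $(v,v)$. After scaling, $s$ reduces to a nonzero rational function $s_v(z,y)$ on $C_v\times C_v$. Its poles lie on the diagonal, on the lines $z=c_e$ and $y=c_e$, and, when $v=v_0$, on $z=c_o$. In the last case the pole has order at most $p$, and $s_v$ vanishes to order at least $q$ on $y=c_o$.

By the Laplacian of a function on a graph we mean the sum of its outgoing slopes. Let $\psi_v$ be the function on $\mathcal G$ with Laplacian $\delta_v-\delta_{v_0}$ and $\psi_v(v)=0$. For an edge $e$ oriented from $v$ to $v'$, let $\iota_e$ be the slope of $\psi_v$ along $e$, and put
$$\kappa_e=\frac{M_{v'}-M_v}{L_e}+q\iota_e.$$
If $\bar e$ is the reversed edge, then $\iota_e+\iota_{\bar e}$ is the slope of $\psi_v-\psi_{v'}$ along $e$, which is $R_e$. Summing over all oriented edges gives
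\begin{equation}\label{foster}
\sum_e\kappa_e=q(V-1).
\end{equation}

\textit{Step 1: inequalities at a node.} Fix $e$, and drop it from the notation $L,\ell,\iota,\kappa$. Choose a coordinate on the annulus of $e$ which reduces to a local parameter of $C_v$ at $c_e$. Call it $\zeta$ on the first factor and $\eta$ on the second. Expand $s_v$ for $|\eta|<|\zeta|$, and let $\zeta^i\eta^j$ be a monomial that occurs. We claim that
\begin{equation}\label{three}
j-q\iota\geq0,\qquad(i+\kappa)+(j-q\iota)\geq0,\qquad(i+\kappa)+(1+1/\ell)(j-q\iota)\geq q.
\end{equation}

Let $s_i$ be the coefficient of $\zeta^i$ in the Laurent expansion of $s$ in the first variable. It is an analytic function of the second variable away from the annulus. It continues into the annulus from $v'$ by expanding in the region $|\eta|<|\zeta|$, and from $v$ by expanding in the region $|\eta|>|\zeta|$. Thus $f=\log|s_i|+q\psi_v$ is a function on the graph obtained from $\mathcal G\setminus e$ by attaching two copies of $e$. The copy $e^+$ has a free start and ends at $v'$. The copy $e^-$ starts at $v$ and has a free end.

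Since $s_i$ vanishes to order at least $q$ at $o$, the slope formula shows that the Laplacian of $f$ is at least $q\delta_v$. Cauchy's estimates, with $|\zeta|$ tending to one or the other end of the annulus, give
\begin{equation}\label{cauchy}
\begin{aligned}
f&\leq M_v&&\text{at $v$ and at the start of $e^+$},\\
f&\leq M_v+(i+\kappa)L&&\text{at $v'$ and at the end of $e^-$},
\end{aligned}
\end{equation}
where values at free ends are limits.

Put $\sigma=q\iota-j$. The coefficient of $\zeta^i\eta^j$ in $s$ has absolute value $\exp(M_v)$, because it survives reduction. Hence $f\geq M_v+\sigma t$ at distance $t$ along $e^+$. By convexity and \eqref{cauchy}, all slopes of $f$ on $e^+$ are at least $\sigma$.

On $\mathcal G\setminus e$, subtract from $f$ the function with Laplacian $\sigma(\delta_{v'}-\delta_v)$. The difference is subharmonic away from $v$, so it is maximal at $v$. This gives $f(v)\geq f(v')+\sigma r_e$. Summing the Laplacian over $\mathcal G\setminus e$ shows that the slopes of $f$ on $e^-$ are at least $\sigma+q$. Using \eqref{ohm}, we see that $f-M_v$ is at least
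$$\sigma L/\ell\ \text{ at }v,\qquad\sigma L\ \text{ at }v',\qquad\sigma L/\ell+(\sigma+q)L\ \text{ at the end of }e^-.$$
Comparison with \eqref{cauchy} yields \eqref{three}. The argument includes loops, for which $v=v'$ and $r_e=0$.

\smallskip

\textit{Step 2: an inequality at a vertex.} Fix $v$, and let $n=n_v$ and $\Pi=\prod_e(z-c_e)$. Put
$$W=\frac{\Pi(z)}{z-y}-z^{n+1},\qquad P=s_v\cdot\Bigl(\frac{z-y}{\Pi(z)}\Bigr)^q\prod_e(z-c_e)^{\kappa_e}(y-c_e)^{-q\iota_e}.$$
The products run over the half-edges at $v$. If $v=v_0$, the product in $P$ also includes the index $o$, with $\kappa_o=p$ and $\iota_o=1$. In either case $\sum\iota_e=1$. We regard $P$ as a formal product of rational functions of $(z,W)$ with real exponents.

The divisor of $P$ in the $(z,W)$-plane is effective. Indeed, the diagonal lies at infinity, and the orders along $y=\infty$ of the factors after $s_v$ cancel. The first inequality in \eqref{three} deals with $y=c_e$. The line $z=c_e$ of this plane is the exceptional curve over $(z,y)=(c_e,c_e)$, and the second inequality deals with it. So $P$ is a product of polynomials with nonnegative real exponents. Proposition \ref{cell} applies to such products, by rational approximation of the exponents.

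The curve $y=c_e$ gives the germ $\gamma_e$, and $v_e$ is the monomial valuation with weights $1$ and $1+1/\ell_e$ on $z-c_e$ and $y-c_e$. The third inequality in \eqref{three} therefore says that $v_e(P)\geq q$. The degree of $P$ is its order of pole along $z=\infty$, which is at most $\sum\kappa_e-q(n+1)$. We conclude that
$$\sum_{e\text{ at }v}\kappa_e\geq q(n_v\beta+n_v+1).$$
Sum over $v$, using \eqref{foster} and $\sum n_v=2g-2$. The result is
$$p+q(V-1)\geq q\bigl((2g-2)(\beta+1)+V\bigr),$$
that is, $p\geq\lambda q$. This is the desired contradiction.
\end{proof}

\section{Proofs of The Main Results}

\subsection{Two bounds for multiplicities}

Fix $\nu>0$ and blocks $I_1,\dots,I_r$ of sizes $k_1,\dots,k_r$.

\begin{lem}\label{lower}
Let $h=(\lambda,1,\dots,1)$ or $h=(1,\lambda,\dots,\lambda)$. Every effective $\mathbb R$-divisor $Z\equiv\pi^*D_\nu$ satisfies $v_h(Z)\geq\sum_ah_a\varepsilon(k_a)$.
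\end{lem}
\begin{proof}
For a prime divisor $Z'$, take a multihomogeneous term of least weight in its equation along $\Sigma$. If its multidegree is $(m_a)$, it is a nonzero section of a direct sum of copies of $\mathcal O_\Sigma(Z'+\sum m_aK_a)$. Adding over the components of $Z$ and using \eqref{restrict}, we find real $m_a$ with $v_h(Z)=\sum h_am_a$ for which
\begin{equation}\label{lead}
\sum_{a<b}k_ak_b\Delta_{ab}+\sum_a(m_a-\varepsilon(k_a))K_a
\end{equation}
is the class of an effective divisor on $\Sigma=C^r$.

For $a\geq2$ let $\Gamma_a$ be the pullback of $\Gamma$ from the factors $1$ and $a$, the one of weight $\lambda$ being placed second. Let $B=\Gamma_2\cdots\Gamma_r$. Since $\Gamma\cdot\Delta_{12}=0$, we have $B\cdot\Delta_{1a}=0$. For $2\leq a<b$, the classes $\Gamma_a$ and $\Gamma_b$ agree on $\Delta_{ab}$, so $\Gamma^2=0$ gives $B\cdot\Delta_{ab}=0$. By \eqref{numbers}, the numbers $B\cdot K_a$ are positive and proportional to $h_a$. Finally, $B$ is a product of nef classes, so it meets \eqref{lead} nonnegatively.
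\end{proof}

\begin{lem}\label{upper}
Let $0\leq n_a\leq\binom{k_a}2$ be real numbers, put $e_a=n_a-\nu k_a$, and suppose that
$$\lambda\sum_{e_a>0}e_a+\sum_{e_a\leq0}e_a\leq0.$$
Then there are $c_{ij}\geq0$ such that $\pi^*D_\nu-\sum c_{ij}\Delta_{ij}$ is nef and the $c_{ij}$ inside each block $I_a$ have sum $\binom{k_a}2-n_a$.
\end{lem}
\begin{proof}
We build the nef class from the classes in Proposition \ref{gamma}. For each pair in $I_a$, take $N_{ij}(\frac12,\frac12)$ with coefficient $n_a/\binom{k_a}2$. For $i\in I_a$, the coefficient of $K_i$ must still be changed by $s_i=-e_a/k_a\leq\nu$. Let $S^+$ and $-S^-$ be the sums of the positive and of the negative $s_i$. By hypothesis $\lambda S^-\leq S^+$. Whenever $s_j>0>s_i$, add
$$\frac{|s_i|s_j}{S^+}\bigl(\lambda K_j-K_i+(\lambda-1)\Delta_{ij}\bigr).$$
This brings the coefficient of each such $K_i$ to $\nu$ and leaves the others at most $\nu$. We make up the difference with the nef classes $K_j$.

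It remains to see that each $\Delta_{ij}$ just added has coefficient at most $1$. If $i\in I_a$, that coefficient is at most $s_j|s_i|/S^-\leq\nu/k_a$. This is less than $1$, because $\nu k_a<n_a\leq\binom{k_a}2$.
\end{proof}

\subsection{Base loci and the movable cone}

\begin{proof}[Proof of Theorem C]
(i) Take one block of size $k$ and $d-k$ singletons. Lemma \ref{lower} bounds the multiplicity below by
$$\varepsilon(k)-(d-k)\nu/\lambda=\tbinom k2(1-\nu/\nu_k).$$
Lemma \ref{upper}, with $n_1=\min\{\binom k2,\nu(k+(d-k)/\lambda)\}$, gives the matching upper bound.

(ii) By Lemma \ref{pull} we may work on $C^d$. Given a point, form blocks from its equal coordinates. If \eqref{crit} fails, apply Lemma \ref{upper} with $n_a=\binom{k_a}2$. The divisor $\sum c_{ij}\Delta_{ij}$ misses the point, which therefore lies outside $\mathbf B_-$.

Conversely, suppose that \eqref{crit} holds. A part with $\varepsilon(k_a)>0$ has $k_a>2\nu+1$. So if $d\leq5$ or $\nu\geq(d-4)/4$, there cannot be two such parts together with two others. After reordering, one of the weights $h$ of Lemma \ref{lower} then has $\sum h_a\varepsilon(k_a)>0$. It follows that $v_{h'}(\|\pi^*D_\nu\|)>0$ for any rational $h'\geq h$, so $\Sigma\subseteq\mathbf B_-$.
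\end{proof}

\begin{proof}[Proof of Theorem A]
For $\nu>0$ the class $D_\nu-\frac12\Delta$ is ample, so the negative part of $D_\nu$ is a multiple of $\Delta$. By Theorem C(i) and Lemma \ref{pull}, it equals
\begin{equation}\label{negative}
\max\{0,1-\nu/\nu_2\}\cdot\tfrac12\Delta.
\end{equation}
This vanishes exactly when $\nu\geq\nu_2=\lambda/(2\lambda+d-2)$, an irrational number for $d\geq3$. By convexity $D_0$ is not movable either.
\end{proof}

\begin{proof}[Proof of Corollary B]
(i) The class $\theta$ is nef. For $t>0$, the class $\theta-tx$ is negative on the lines in the fibres of the Abel map. These lines cover $C_d$ if $d>g$ and a divisor if $d=g$, so $\theta-tx$ is not movable.

(ii) By \cite[\S4]{Mus}, residuation is a birational involution of $C_{g-1}$ which is an isomorphism in codimension one, fixes $\theta$, and exchanges $x$ with $\theta-x$. It preserves the movable cone, and so exchanges its two boundary rays.
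\end{proof}

\subsection{Zariski decompositions and volume}

\begin{proof}[Proof of Theorem D]
Take blocks of sizes $d-2$ and $2$. For $t\geq0$ let $\sigma(t)$ be the infimum of $v_{(1,t)}(Z)$ over effective $Z\equiv\pi^*D_\nu$. This is a concave function. By Theorem C(i) and Lemma \ref{lower},
$$\sigma(0)=\varepsilon(d-2)-2\nu/\lambda,\qquad\sigma(1/\lambda)\geq\sigma(0)+1/\lambda.$$
For $0\leq\delta\leq\min\{1,2\nu\}$, apply Lemma \ref{upper} with $n_1=\nu(d-2)+(2\nu-\delta)/\lambda$ and $n_2=\delta$. This is allowed because $\nu\leq\nu_{d-2}$, and it gives
$$\sigma(t)\leq\sigma(0)+t+\delta(1/\lambda-t).$$
Hence $\sigma(t)=\sigma(0)+t$ for $t\leq1/\lambda$, while $\sigma(t)<\sigma(0)+t$ for $t>1/\lambda$.

Suppose that $D_\nu$ has a Zariski decomposition, with negative part $N$. By Lemma \ref{pull}, $\sigma(t)=v_{(1,t)}(N)$ for rational $t$. Now $N$ is a real combination of relatively very ample divisors over $C_d$, and each of these is defined by a fractional ideal on $C_d$. The value of $v_{(1,t)}$ on a fractional ideal is piecewise linear in $t$, with finitely many break points, all rational. The same is then true of $\sigma$. But $\sigma$ breaks at the irrational number $1/\lambda$.
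\end{proof}

\begin{proof}[Proof of Theorem E]
(i) Let $b:Y\to C^d$ be the blow-up of the small diagonal, with exceptional divisor $E\simeq C\times\mathbb P^{d-2}$. Put $\sigma=\varepsilon(d)\geq0$ and $P_s=b^*\pi^*D_\nu-sE$. If $H$ is the hyperplane class, then
$$P_s|_E=sH+(s-\sigma)K_C.$$
In particular $P_\sigma|_E$ is nef. We claim that $P_\sigma$ is nef.

The function $\lambda\varepsilon(k)+\varepsilon(d-k)$ is convex in $k$. It is nonpositive at $k=d-1$ because $\nu\geq\nu_{d-1}$, and hence also at $k=1$. So $N_{ij}(-\varepsilon(k),-\varepsilon(d-k))$ is nef for $1\leq k\leq d-1$. For blocks of sizes $k$ and $d-k$ we have
$$\pi^*D_\nu=\sum_{\text{inside blocks}}N_{ij}(\tfrac12,\tfrac12)+\frac1{k(d-k)}\sum_{i\in I_1,\,j\in I_2}\Bigl(N_{ij}\bigl(-\varepsilon(k),-\varepsilon(d-k)\bigr)+\sigma\Delta_{ij}\Bigr).$$
Thus $P_\sigma$ is a nef class plus a nonnegative combination of the strict transforms of the $\Delta_{ij}$ joining the two blocks. Given an irreducible curve not contained in $E$, let $I_1$ consist of the indices $i$ with $z_i=z_1$ along it. The curve lies in none of those strict transforms, which proves the claim.

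By Theorem C(i), the negative part of $P_0$ is therefore $\sigma E$, and
$$d!\vol(D_\nu)=P_\sigma^d=P_0^d+d(d-1)(2g-2)\int_0^\sigma s^{d-2}(\sigma-s)\,ds=d!\,D_\nu^d+(2g-2)\sigma^d.$$

(ii) Subtracting \eqref{negative} from $D_\nu$ leaves $(\nu/\nu_2)D_{\nu_2}$, which gives the first formula. For $d=3$ we have $D_\nu^3=\tau^3-3g\tau-2g$ with $\tau=2+(2g-2)\nu$. The second formula follows from (i) on substituting $1/\nu_2=2+1/\lambda$ and using $\lambda+\lambda^{-1}=4g-2$. Its coefficient is not fixed by the conjugation $\lambda\mapsto\lambda^{-1}$, so it is irrational. The class $-\theta+(g+3)x$ corresponds to $\nu=1/(2g-2)$.
\end{proof}

\begin{thebibliography}{ELMNP}
\bibitem[BPR]{BPR} M. Baker, S. Payne, J. Rabinoff, \textit{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013).
\bibitem[CFK]{CFK} C. Ciliberto, M. Farnik, A. K\"uronya, V. Lozovanu, J. Ro\'e, C. Shramov, \textit{Newton--Okounkov bodies sprouting on the valuative tree}, Rend. Circ. Mat. Palermo 66 (2017).
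\bibitem[Edm]{Edm} J. Edmonds, \textit{Matroids and the greedy algorithm}, Math. Programming 1 (1971).
\bibitem[ELMNP]{ELMNP} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa, \textit{Asymptotic invariants of base loci}, Ann. Inst. Fourier 56 (2006).
\bibitem[FM]{FM} M. Fulger, T. Murayama, \textit{New constructions of nef classes on self-products of curves}, arXiv:2101.09827.
\bibitem[Ful]{Ful} W. Fulton, \textit{Introduction to Toric Varieties}, Princeton University Press, 1993.
\bibitem[Ito]{Ito} A. Ito, \textit{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.
\bibitem[Kou]{Kou} A. Kouvidakis, \textit{Divisors on symmetric products of curves}, Trans. Amer. Math. Soc. 337 (1993).
\bibitem[Les]{Les} J. Lesieutre, \textit{The diminished base locus is not always closed}, arXiv:1212.3738.
\bibitem[LP]{LP} R. Lyons, Y. Peres, \textit{Probability on Trees and Networks}, Cambridge University Press, 2016.
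\bibitem[Mus]{Mus} Y. Mustopa, \textit{Residuation of linear series and the effective cone of $C_d$}, arXiv:0809.3299.
\bibitem[Nak]{Nak} N. Nakayama, \textit{Zariski-decomposition and Abundance}, MSJ Memoirs 14, 2004.
\bibitem[OAI]{OAI} OpenAI, \textit{Maximal Seshadri constants on arbitrary polarized surfaces} and \textit{Maximal multipoint Seshadri constants in higher dimensions}, preprints, github.com/openai/math, 2026.
\bibitem[Pac]{Pac} G. Pacienza, \textit{On the nef cone of symmetric products of a generic curve}, Amer. J. Math. 125 (2003).
\bibitem[Voj]{Voj} P. Vojta, \textit{Mordell's conjecture over function fields}, Invent. Math. 98 (1989).
\end{thebibliography}
\end{document}
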